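\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Lt}{\widetilde{\mathcal{L}}}
\newcommand{\Ltn}{\widetilde{\mathcal{L}}_n}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\wt}{\widetilde{w}_n}

\title{A short proof of the risk bound for\\ classification with corrupted labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a linear classifier is fitted by minimizing a convex surrogate loss, randomly flipped training labels can take the place of a penalty. Lee and Barber made this precise by proving that the corrupted empirical risk has a minimizer with high probability, and by bounding its excess risk on clean data. In this work, we give a short and elementary proof of their theorem, under the same assumptions and over the same range of corruption levels. We show that each undesirable coefficient vector loses to some rival vector, in the sense of an exponential moment computed from one data point. A single union bound then gives both existence and accuracy. The only concentration tool needed is Markov's inequality. With one further calculation, the argument also gives a smaller estimation error than the original bound.
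\end{abstract}

\section{Introduction}

Suppose that we wish to predict a label $Y\in\{\pm1\}$ from features $X\in\R^d$, and that each training label has been flipped with some small probability. The flips destroy information, but they also discourage overconfidence, since a coefficient vector of very large norm pays heavily at the flipped points. For instance, logistic regression has no solution on separable data, but a modest number of flips can make the solution exist. The main theorem of \citet{LB} quantifies this effect. Our aim is to prove that theorem by a more direct route.

\subsection{Setting and notation}

Let $(X,Y)$ be a random pair in $\R^d\times\{\pm1\}$. The corrupted label $\Yt$ is obtained by flipping $Y$ with probability $\rho\in(0,\frac12)$, independently of $(X,Y)$. We observe $n$ independent copies $(X_i,\Yt_i)$ of $(X,\Yt)$. Given a surrogate loss $\ell:\R\to[0,\infty)$, the \emph{true risk} and the \emph{corrupted empirical risk} of $w\in\R^d$ are
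\[
\Lcal(w)=\E[\ell(YX^\top w)]\qquad\text{and}\qquad \Ltn(w)=\frac1n\sum_{i=1}^n\ell(\Yt_iX_i^\top w).
\]
The expectation of the latter is the \emph{corrupted risk},
\begin{equation}\label{eqn:mix}
\Lt(w)=\E[\ell(\Yt X^\top w)]=(1-\rho)\Lcal(w)+\rho\Lcal(-w).
\end{equation}
The estimator under study is any minimizer $\wt$ of $\Ltn$ over all of $\R^d$. We write $\norm{\cdot}$ for the Euclidean norm.

\subsection{Summary of questions and results}

There are two questions to answer: does $\wt$ exist, and how far is $\Lcal(\wt)$ from $\inf\Lcal$? Lee and Barber show that, once $\rho\gtrsim\frac{d\log n}{n}$, with high probability it exists and has excess risk at most of order $\rho^{1/2}+\rho^{-1/2}\sqrt{d\log n/n}$. This is Theorem~\ref{thm:main} below.

Our proof rests on two observations. First, {\bf existence and accuracy follow from the same estimate}. A vector that is too long loses to its own half, and a vector with too much risk loses to a population minimizer. Both facts can be expressed by the same exponential moment inequality, so only one uniformity argument is needed. Second, {\bf the assumptions already control this exponential moment}. The anti-concentration condition on $X$ is a bound on a Laplace transform, and it can be inserted directly into a Chernoff bound. This reduces the bound on $\norm{\wt}$, which takes up the largest part of the original proof, to the calculation~\eqref{eqn:key} for a single data point.

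As a by-product, Theorem~\ref{thm:sharp} replaces $\sqrt{d\log n/n}$ in the bound by $d\log n/n$, up to a logarithmic factor. It is not needed for the proof of Theorem~\ref{thm:main}.

\subsection{Prior work}

The \emph{homogeneous noise} model goes back to \citet{AL}. \citet{LS} show that such noise can badly damage the classification accuracy of convex loss minimization, and \citet{NDRT} modify the loss to correct for it. \citet{IG} bound the risk of the uncorrected estimator under more general noise. They assume that a flip changes the loss by a bounded amount over the whole function class, which excludes the unconstrained linear class considered here.

The \emph{original proof} of Theorem~\ref{thm:main}, by \citet{LB}, is the only one we know of. (We refer to the arXiv version of their paper.) It establishes three separate uniform estimates. The first is a lower bound on the average negative part of the margins, obtained by truncation, symmetrization, contraction and Bousquet's inequality. The second is an upper bound on an empirical Laplace transform, obtained by another truncation, a covering and Hoeffding's inequality. The third is a bound on $|\Ltn-\Lt|$ over a ball, obtained by symmetrization, contraction and an unbounded version of McDiarmid's inequality. We need none of these three estimates. We do keep two ideas of Lee and Barber: comparing $w$ with $w/2$ at a radius of order $\rho^{-1/2}$, and bounding the approximation error by shrinking to such a radius.

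The \emph{exponential moment method} for empirical risk minimization is well established. \citet{MW} and \citet{vE} apply Chernoff bounds to the excess loss over a fixed risk minimizer, and the use of a finite cover to exclude bad parameters is as old as \citet{Wald}. Our Lemma~\ref{lem:net} is a version of this argument in which the comparison point may vary. Using convexity to confine a minimizer to a ball is also standard; see \citet{HP}. What we add is the moment bound~\eqref{eqn:key}, and the observation that it allows this method to prove the entire theorem.

Finally, for \emph{logistic regression}, \citet{KvdG} and \citet{CLM} give finite-sample conditions for existence and accuracy of the unpenalized estimator. These results concern the logistic loss, with Gaussian features or under further conditions on two-dimensional marginals, and they do not cover Theorem~\ref{thm:main}.

\section{Main results}

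\subsection{Intuition: every bad vector has a rival}

Consider what happens when a vector $w$ of large norm $r$ is replaced by $w/2$. A data point is misclassified with probability at least $\rho$, and then its loss falls by order $r$. If it is correctly classified, its loss rises by at most a constant, and appreciably so only near the decision boundary, which has probability $O(1/r)$. On average, then, halving wins once $r\gg\rho^{-1/2}$.

We need this advantage to persist in the sample. A uniform bound on $|\Ltn-\Lt|$ would set the gain $\rho r$ against an error $r\sqrt{d\log n/n}$, and would therefore only reach $\rho\gtrsim\sqrt{d\log n/n}$. But the large changes in loss all favor $w/2$, and a one-sided exponential moment is not hurt by them. It shows that $w/2$ beats $w$ on the sample except with probability about $e^{-n\rho/2}$. A union bound over $n^{O(d)}$ points then requires just $\rho\gtrsim d\log n/n$. The same union bound can also remove the vectors inside the ball whose risk is too large.

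\subsection{Results for the linear setting}

\subsubsection{Theoretical results}

We work under the two assumptions of \citet{LB}. The first covers the logistic and hinge losses, and the second covers nondegenerate Gaussian features.

\begin{assumption}\label{asm:ell}
The function $\ell:\R\to[0,\infty)$ is convex, nonincreasing and $L$-Lipschitz, and there are $\gamma,c_1,c_2>0$ such that
\[
\ell(-t)\geq\ell(0)+\gamma t\qquad\text{and}\qquad\ell(t)\leq c_1e^{-c_2t}\qquad\text{for every }t\geq0.
\]
\end{assumption}

\begin{assumption}\label{asm:X}
There are $a_0,a_1,a_2>0$ such that, for every unit vector $u$ and every $t>0$,
\[
\E\big[e^{a_0|X^\top u|^2}\big]\leq a_1\qquad\text{and}\qquad\E\big[e^{-t|X^\top u|}\big]\leq a_2/t.
\]
\end{assumption}

\begin{theorem}[Lee and Barber]\label{thm:main}
Let Assumptions~\ref{asm:ell} and~\ref{asm:X} hold, and let $\alpha>0$. There are constants $C,C'$, determined by $\alpha$ and the constants in the assumptions, with the following property. If $n\geq2$ and $C\frac{d\log n}{n}\leq\rho<\frac12$, then with probability at least $1-n^{-\alpha}$ the function $\Ltn$ attains its minimum on $\R^d$, and every minimizer $\wt$ satisfies
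\[
\Lcal(\wt)\leq\inf_{w\in\R^d}\Lcal(w)+C'\left[\rho^{1/2}+\rho^{-1/2}\sqrt{\frac{d\log n}{n}}\,\right].
\]
\end{theorem}

\subsubsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Dividing $\ell$ by $\max\{L,c_1\}$ preserves the minimizers and only rescales $\gamma$ and $C'$, so we assume $L=c_1=1$. Put $b=\max\{1,a_2/\gamma,a_2/c_2\}$ and $M=a_1e^{1/(4a_0)}\geq1$. For $w\neq0$ and $\norm{u}\leq1$, the assumptions give
\begin{equation}\label{eqn:moments}
\E\big[e^{-\gamma|X^\top w|}\big]\leq\frac{b}{\norm{w}},\qquad
\E\big[\ell(|X^\top w|)\big]\leq\frac{b}{\norm{w}},\qquad
\E|X^\top u|\leq\E\big[e^{|X^\top u|}\big]\leq M,
\end{equation}
where the last bound uses $s\leq a_0s^2+1/(4a_0)$. In particular, $\Lcal$ and $\Lt$ are $M$-Lipschitz. Also, for $k\geq1$,
\begin{equation}\label{eqn:shrink}
\ell(t)-\ell(kt)\leq
\begin{cases}
-(k-1)\gamma|t|&\text{for }t\leq0,\\
\ell(|t|)&\text{for all }t.
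\end{cases}
\end{equation}
The first line holds because, by convexity, the slope of $\ell$ over $[kt,t]$ is at most its slope over $[t,0]$, which is at most $-\gamma$. The second follows from the first and from $\ell\geq0$.

Now set
\[
C=4+4\alpha+2\log_2(300Mb),\qquad\kappa=\frac C2\cdot\frac{d\log n}{n}\leq\frac\rho2,\qquad r=12b\rho^{-1/2},
\]
and let $B=\{w:\norm{w}\leq r\}$. Fix a minimizer $v_*$ of $\Lt$ over the compact set $B$, and write $\Delta(w)=\Lt(w)-\Lt(v_*)$. We call $v\in B$ a \emph{rival} of $w\in B$ if, for some $\lambda\in(0,1]$,
\begin{equation}\label{eqn:rival}
\E\big[e^{\lambda h}\big]\leq1-\kappa,\qquad\text{where }h=\ell(\Yt X^\top v)-\ell(\Yt X^\top w).
\end{equation}
This property does not depend on the sample. We use two lemmas, whose short proofs are in Appendices~\ref{app:rival} and~\ref{app:net}.

\begin{lemma}\label{lem:rival}
A point $w\in B$ has a rival if either \textup{(a)} $\norm{w}=r$, or \textup{(b)} $\Delta(w)\geq4Mr\sqrt\kappa$.
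\end{lemma}

\begin{lemma}\label{lem:net}
With probability at least $1-n^{-\alpha}$, no minimizer of $\Ltn$ over $B$ has a rival.
\end{lemma}

To prove the theorem, work on the event of Lemma~\ref{lem:net}. By Lemma~\ref{lem:rival}(a), the continuous function $\Ltn$ attains its minimum over $B$ only at interior points. By convexity, these points are global minimizers. The set of global minimizers is convex, meets $B$ and misses the boundary of $B$, so it is contained in $B$. By Lemma~\ref{lem:rival}(b), every global minimizer therefore satisfies
\[
\Delta(\wt)<4Mr\sqrt\kappa=48Mb\sqrt{C/2}\cdot\rho^{-1/2}\sqrt{\frac{d\log n}{n}}.
\]

It remains to pass from $\Delta$ to the true risk. Any point outside $B$ has the form $kw$ with $\norm{w}=r$ and $k>1$, and~\eqref{eqn:shrink} and~\eqref{eqn:moments} give $\Lcal(w)-\Lcal(kw)\leq\E[\ell(|X^\top w|)]\leq b/r$. Thus $\min_B\Lcal\leq\inf_{\R^d}\Lcal+b/r$. Moreover, $|\Lt-\Lcal|\leq2M\rho r$ on $B$, by~\eqref{eqn:mix} and the Lipschitz property. Hence
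\begin{equation}\label{eqn:approx}
\Lcal(\wt)-\inf_{\R^d}\Lcal\;\leq\;\Delta(\wt)+4M\rho r+\frac br\;\leq\;\Delta(\wt)+49Mb\rho^{1/2}.
\end{equation}
This proves the theorem, with $C'=49Mb\sqrt C$ for the rescaled loss.\qed

\subsubsection{Another look at the estimation error}

Any improvement to Lemma~\ref{lem:rival} improves the theorem, with no further work on uniformity. Part (b) of that lemma treats the loss difference $h$ as being of order $r$. However, a long vector that is nearly optimal can have only a small expected negative margin, since otherwise halving it would lower its risk substantially. Taking this into account gives the following bound, proved in Appendix~\ref{app:sharp}.

\begin{theorem}\label{thm:sharp}
In the setting of Theorem~\ref{thm:main}, write $\delta=\frac{d\log n}{n}$. With probability at least $1-n^{-\alpha}$, the function $\Ltn$ attains its minimum on $\R^d$, and every minimizer satisfies
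\[
\Lcal(\wt)\leq\inf_{w\in\R^d}\Lcal(w)+C''\left[\rho^{1/2}+\rho^{-1/2}\,\delta\sqrt{\log(1/\delta)}\,\right],
\]
where $C''$ is determined by $\alpha$ and the constants in the assumptions.
\end{theorem}

The bound of Theorem~\ref{thm:main} is smallest at $\rho\asymp\delta^{1/2}$, where it has order $\delta^{1/4}$. The bound of Theorem~\ref{thm:sharp} is smallest at $\rho\asymp\delta\sqrt{\log(1/\delta)}$, where it has order $\delta^{1/2}\log^{1/4}(1/\delta)$.

\section{Discussion}

We have seen that the regularizing effect of corrupted labels can be read off from one data point, by comparing a vector with its half in exponential moment. The proof also shows which assumptions matter. For Theorem~\ref{thm:main}, the sub-Gaussian condition is used only through $\E[e^{|X^\top u|}]\leq M$, so this sub-exponential bound can replace it.

Some questions remain. Both theorems are upper bounds, and neither identifies the best corruption level for a given distribution. In addition, the condition $\rho\gtrsim d\log n/n$ comes from the size of our cover, and we have not determined whether $d\log n$ can be replaced there by $d+\log n$.

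\appendix

\section{Additional proofs}

We keep the normalization and notation of Section~\ref{sec:proof}.

\subsection{Proof of Lemma~\ref{lem:rival}}\label{app:rival}

(a) Take $v=w/2$ and $\lambda=\sqrt\rho$, so that $\norm{v}=6b/\lambda$, and let $s=|X^\top v|$. By~\eqref{eqn:shrink}, we always have $h\leq\ell(s)$, and we have the stronger bound $h\leq-\gamma s$ when $\Yt X^\top v\leq0$. Given $X$, this event has probability at least $\rho$, because each value of $\Yt$ does. Therefore
\begin{equation}\label{eqn:key}
\E\big[e^{\lambda h}\big]\;\leq\;\rho\,\E\big[e^{-\lambda\gamma s}\big]+(1-\rho)\,\E\big[e^{\lambda\ell(s)}\big]\;\leq\;\frac\rho6+(1-\rho)\Big(1+\frac\rho3\Big)\;\leq\;1-\frac\rho2\;\leq\;1-\kappa.
\end{equation}
The second step uses~\eqref{eqn:moments} twice. First, $\E[e^{-\lambda\gamma s}]\leq b/\norm{\lambda v}=1/6$. Second, since $0\leq\lambda\ell(s)\leq1$ and $e^x\leq1+2x$ on $[0,1]$, we have $\E[e^{\lambda\ell(s)}]\leq1+2\lambda b/\norm{v}=1+\rho/3$.

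\medskip\noindent
(b) Take $v=v_*$ and $\lambda=\sqrt\kappa/(2r)\leq1$, and let $Z=h/(2r)$. Then $\E[Z]=-\Delta(w)/(2r)\leq-2M\sqrt\kappa$. Also $|Z|\leq|X^\top u|$ for $u=(v_*-w)/(2r)$, which has norm at most $1$, so $\E[e^{|Z|}]\leq M$. The exponential series gives $e^{\theta z}\leq1+\theta z+\theta^2e^{|z|}$ for $\theta\in[0,1]$. With $\theta=\sqrt\kappa$, we obtain
\[
\E\big[e^{\lambda h}\big]=\E\big[e^{\sqrt\kappa Z}\big]\leq1-2M\kappa+M\kappa\leq1-\kappa,
\]
as required.\qed

\subsection{Proof of Lemma~\ref{lem:net}}\label{app:net}

Let $S\subseteq B$ be the nonrandom set of points that have a rival. Put $\epsilon=1/(2Mdn^{1+\alpha})$, and let $N$ be a maximal $\epsilon$-separated subset of $S$. Every point of $S$ is then within $\epsilon$ of a point of $N$. The open balls of radius $\epsilon/2$ centered at points of $N$ are disjoint, so comparing volumes gives
\[
|N|\leq(1+2r/\epsilon)^d\leq(49Mb\,n^{2+\alpha})^d.
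\]
Here we used $d/n\leq\rho<1$, which implies $rd\leq12b\sqrt{nd}\leq12bn$.

For each $w\in N$, fix a rival $v_w$ and a corresponding $\lambda$. By Markov's inequality, independence and~\eqref{eqn:rival},
\[
\Prob\big\{n\Ltn(v_w)-n\Ltn(w)\geq-1\big\}\leq e^{\lambda}(1-\kappa)^n\leq e\cdot n^{-Cd/2}.
\]
Since $n\geq2$, our choice of $C$ gives $n^{C/2}\geq300Mb\,n^{2+2\alpha}$. These probabilities therefore sum, over $w\in N$, to at most $e\,(n^{-\alpha}/6)^d\leq n^{-\alpha}/2$. Next, applying~\eqref{eqn:moments} to each coordinate gives $\E\norm{X}\leq Md$, so Markov's inequality also yields $\Prob\{\epsilon\sum_i\norm{X_i}>1\}\leq n^{-\alpha}/2$.

With probability at least $1-n^{-\alpha}$, none of these events occurs. In that case, given $w'\in S$, choose $w\in N$ within $\epsilon$ of it. Since $\ell$ is $1$-Lipschitz,
\[
n\Ltn(w')\;\geq\;n\Ltn(w)-\epsilon\sum_{i=1}^n\norm{X_i}\;\geq\;n\Ltn(w)-1\;>\;n\Ltn(v_w).
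\]
As $v_w\in B$, the point $w'$ does not minimize $\Ltn$ over $B$.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

Fix $w\in B$ with $\Delta=\Delta(w)\geq1/r$, and define $h$ by~\eqref{eqn:rival} with $v=v_*$, so that $\E[h]=-\Delta$. We will find a weaker condition under which $v_*$ is a rival of $w$. Write $t_-=\max\{-t,0\}$, and let $z$ range over the nonzero elements of $\{v_*,w\}$.

First we bound the negative margins. By~\eqref{eqn:shrink}, $\gamma t_-\leq\ell(2t)-\ell(t)+\ell(|t|)$ for all $t$. Substitute $t=\Yt X^\top z/2$ and take expectations. Since $\Lt(z)-\Lt(z/2)\leq\Lt(w)-\Lt(v_*)=\Delta$, we obtain from~\eqref{eqn:moments} that
\[
\norm{z}\,\E\big[(\Yt X^\top z)_-\big]\leq\frac2\gamma\,(r\Delta+2b)\leq\frac{6b}{\gamma}\,r\Delta.
\]

Next let $U=\max_z|X^\top z|/\norm{z}$, so that $|h|\leq2rU$ and $\E[e^{a_0U^2}]\leq2a_1$. Because $0\leq\ell(t)\leq1+t_-$,
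\[
h^2\leq2+2\sum_z(\Yt X^\top z)_-^2\leq2+2U\sum_z\norm{z}\,(\Yt X^\top z)_-.
\]
Set $K=2+24b/\gamma$. For any $T\geq1$, we then have
\[
\E\big[h^2\mathbf{1}\{U\leq T\}\big]\leq KTr\Delta\qquad\text{and}\qquad\E\big[e^U\mathbf{1}\{U>T\}\big]\leq2a_1e^{1/(2a_0)}e^{-a_0T^2/2},
\]
where the second bound uses $U\leq a_0U^2/2+1/(2a_0)$. Since $\kappa<1/4$, the second bound is at most $\kappa$ when $T=K'\sqrt{\log(1/\kappa)}$, for a suitable $K'\geq1$ depending only on $a_0$ and $a_1$. Fix this $T$.

Finally, take $\lambda=1/(2KTr)\leq1$, so that $|\lambda h|\leq U/T$. On $\{U\leq T\}$ we use $e^x\leq1+x+x^2$, valid for $|x|\leq1$. On $\{U>T\}$ we use $e^x\leq1+x+e^{|x|}$. This gives
\[
\E\big[e^{\lambda h}\big]\leq1-\lambda\Delta+\lambda^2KTr\Delta+\kappa=1-\frac{\Delta}{4KTr}+\kappa.
\]
Thus $w\in B$ has a rival whenever $\Delta(w)\geq\max\{1/r,\,8KTr\kappa\}$.

On the event of Lemma~\ref{lem:net}, we showed in Section~\ref{sec:proof} that global minimizers exist and lie in $B$. They have no rival, so they satisfy $\Delta(\wt)\leq1/r+8KTr\kappa$. Since $r=12b\rho^{-1/2}$ and $\kappa=C\delta/2\geq\delta$, substituting this into~\eqref{eqn:approx} proves the theorem.\qed

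\end{document}
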